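\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}{\noindent \mbox{{\bf Proof}: }}
\newcommand{\lpf}{\noindent {\bf Proof of the lemma.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bg}{\mathbf g}
\newcommand{\ff}{\mathbf f}
\newcommand{\ol}{\overline}

\begin{document}
\title{Deformations that preserve length spectra and wave
invariants need not be isospectral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulling and Kuchment showed that two smooth planar domains with the
same length spectrum and wave invariants can have different Dirichlet
spectra. We extend this from pairs to families. In $\R^n$, $n\ge3$,
there are smooth families of smooth domains, with arbitrarily many
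parameters, in which the length spectrum and all singularities of the
wave trace are constant while no two members are isospectral. In the
plane there are arbitrarily large finite families of this kind in
which no two members have even one eigenvalue in common. We also give
a geometric test, with no smallness assumption, that guarantees
nonisospectrality of a given Penrose--Lifshits pair.
\end{abstract}

\section{Introduction}

M.~Lifshits turned the half-ellipse of R.~Penrose's unilluminable room
(see \cite{Rau}) into a source of examples in spectral geometry. His
``mushrooms'' are pairs of noncongruent smooth planar domains with the
same length spectrum, whose wave traces $\Tr\cos(t\sqrt\Delta)$ differ
by a smooth function \cite{Me}. S.~Zelditch \cite{Zeld} asked whether
such a pair must be isospectral. Fulling and Kuchment \cite{FK} showed,
by varying the lowest Dirichlet eigenvalue, that an open and dense set
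of pairs is not. Analogues for one-dimensional semiclassical
Schr\"odinger operators were found by Guillemin and Hezari \cite{GH}
and by West \cite{West}, in whose examples all corresponding
eigenvalues differ. For domains, as far as we know, the result of
\cite{FK} has not been improved (cf.\ \cite{DH,West}). It involves only
two domains at a time, and so has no bearing on whether the length
spectrum and wave invariants can stay fixed during a
\emph{deformation}. Deformations preserving the length spectrum exist
for closed surfaces (see \cite{AM}). For Euclidean domains the results
known to us are rigidity theorems, such as \cite{DKW,FKS}.

In this paper we construct, for all $n\ge2$ and $k\ge1$, a family of
smooth domains in $\R^n$, diffeomorphic to a ball and parametrized by
the group $O(n-1)^k$. All members have the same length spectrum and
wave invariants, yet the Dirichlet spectrum determines the parameter
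(Theorem~\ref{T:main}). For $n\ge3$ the family is continuous, so
length spectral rigidity fails for smooth nonconvex domains. For $n=2$
it consists of $2^k$ domains, and generically their spectra are
pairwise disjoint (Theorem~\ref{T:generic}). The members are told apart
by an exponentially small term in the heat trace. For the original
planar pairs this term gives an explicit sufficient condition for
nonisospectrality, and we also strengthen the generic conclusion of
\cite{FK} from unequal spectra to disjoint ones
(Theorem~\ref{T:pairs}).

\section{Main results}

A \emph{domain} is a bounded connected open set that, near each
boundary point, is the region above a $C^\infty$ graph. Its (positive)
Dirichlet Laplacian is $\Delta$, with eigenvalues
$\lambda_1\le\lambda_2\le\cdots$. A \emph{geodesic} is the projection
to the closed domain of a generalized bicharacteristic of the wave
operator \cite{MS}, \cite[\S24.3]{Hor}. Thus grazing and gliding
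trajectories are included along with ordinary billiard trajectories.

Write points of $\R^n$ as $(y,z)\in\R^{n-1}\times\R$ and put $r=|y|$.
The group $G=O(n-1)$ acts on $y$. Fix $a>b>0$, let $c=\sqrt{a^2-b^2}$,
and begin with half of an oblate spheroid,
\[
 E=\{r^2/a^2+z^2/b^2<1,\ z>0\}.
\]
Its base, focal disk and focal sphere are
\[
 D=\{z=0,\ r\le a\},\qquad D_0=\{z=0,\ r\le c\},\qquad
 S=\{z=0,\ r=c\}.
\]
Next attach an outer part $B$ and a stem $M$. These are relatively open
subsets of the half-space $\{z\le0\}$ such that
\[
 \ol B\cap\{z=0\}\subset\{c\le r\le a\},\qquad
 \ol M\cap\{z=0\}\subset D_0 .
\]
We call
\[
 \Omega_g=E\cup B\cup gM,\qquad g\in G,
\]
a \emph{mushroom family} if for every $g$ the set $\Omega_g$ is a domain
and $B\cap gM=\emptyset$. Then $\ol B$ and $g\ol M$ are disjoint in
$\{z<0\}$, because a domain is locally connected at its boundary
points. The family has a \emph{symmetric collar} if $B\cap\{z>-\eta\}$
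is $G$-invariant for some $\eta>0$. For $n=2$ the group has two
elements, $S$ is the pair of foci, and we recover the Penrose--Lifshits
pairs.

Finally, we assemble several mushrooms into one domain. Fix
\[
 0<r_0<c<r_1<r_2<r_3<a
\]
and a smooth function $h$ on $[0,a)$ that vanishes on $[0,c]$, is
positive on $(c,a)$, equals $1$ on $[r_1,r_3]$, and equals
$b\sqrt{1-r^2/a^2}$ near $a$. Let $\beta,\mu:\R^{n-1}\to[0,1]$ be smooth
and supported in $\{r_1\le r\le r_2\}$ and $\{r\le r_0\}$ respectively.
A \emph{head} is the domain
\begin{equation}\label{E:head}
 r<a,\qquad -h(r)-\beta(y)-\mu(g^{-1}y)<z<b\sqrt{1-r^2/a^2}.
\end{equation}
Take $k$ heads, with data $(\beta_i,\mu_i,g_i)$, and distinct unit
vectors $u_1,\dots,u_k$. Place the $i$th head with its origin at $Ru_i$
and its $z$-axis along $u_i$, where $R$ is large. Join it to the ball
$\{|x|<R/2\}$ by a thin tube parallel to $u_i$, smoothly flared at both
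ends, whose mouth lies in the flat floor $\{z=-1,\ r_2<r<r_3\}$. The
ball and the tubes are fixed once and for all.

The result is a domain $\Omega(\bg)$, diffeomorphic to a ball and
depending smoothly on $\bg=(g_1,\dots,g_k)\in G^k$. It also depends on
$\ff=(\beta_i,\mu_i)_{i\le k}$. The set $\mathcal F$ of all such $\ff$
is a complete metric space in the $C^\infty$ topology. Since $R$ is
large, the other heads and their tubes lie far below the base plane of
the $i$th head. Hence, when only $g_i$ varies, the $\Omega(\bg)$ form a
mushroom family with a symmetric collar. Its stem is
$M=\{-\mu_i(y)<z\le0\}$, and the other heads are part of its $B$.

\begin{theorem}\label{T:main}
For every $n\ge2$ and $k\ge1$ there is an $\ff\in\mathcal F$ for which
the domains $\Omega(\bg)$, $\bg\in O(n-1)^k$, have the following
properties.
\begin{enumerate}
\item[(i)] They have the same length spectrum, multiplicities included.
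\item[(ii)] The wave traces of any two differ by a function in
$C^\infty(\R)$.
\item[(iii)] If $\bg\ne\bg'$, then $\Omega(\bg)$ and $\Omega(\bg')$ are
not isospectral.
\end{enumerate}
\end{theorem}

\pf We begin with (i) and (ii), which hold for every $\ff$. One can
pass from $\bg$ to $\bg'$ one head at a time, so it suffices to prove
them for a mushroom family with a symmetric collar.

Being a geodesic is a local property, and geodesics can be continued
for all time. The unit velocity $v$ of a geodesic has locally bounded
variation and satisfies
\begin{equation}\label{E:ray}
 dv=-\nu\,dm ,
\end{equation}
where $\nu$ is the outer normal and $m\ge0$ is a measure carried by the
times of contact with the boundary. (The atoms of $m$ are the
transversal reflections, and the rest comes from gliding. The atoms are
locally summable because, near the boundary, $v\cdot\nu$ is bounded,
jumps only downward, and otherwise has bounded derivative.) At a time
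of contact, the mean $\bar v$ of the one-sided limits $v^\pm$ is tangent
to the boundary.

\begin{lemma}\label{L:separate}
In any mushroom family, a geodesic of $\Omega_g$ that meets
$\ol B\cap\{z<0\}$ never meets $D_0\cup g\ol M$.
\end{lemma}

\lpf At a boundary point lying in $D$, the normal is vertical if $r<a$
(since $\Omega_g\supset E$) and horizontal if $r=a$. So
$|v_z^+|=|v_z^-|$ whenever a geodesic is in $D$.

We first show that a geodesic which is in $D$ with $v_z^\pm=0$ at a time
$t_0$ stays in $D$ for nearby times. This is clear at interior points
of $\Omega_g$. Near a boundary point with $r<a$, the boundary lies in
$\{z\le0\}$ and $\nu_z<0$. By (\ref{E:ray}), $z(t)$ is convex, hence
nonnegative. If it became positive just after some first time
$t_1\ge t_0$, the motion would then be free, so that
$v_z^+(t_1)>0=v_z^-(t_1)$, which is impossible. Earlier times are
treated in the same way. Near a point with $r=a$ we have
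$|\nu_z|\le C|z|$ on the boundary. On a short interval $J\ni t_0$,
(\ref{E:ray}) then gives $\sup_J|v_z|\le C\,m(J)\,|J|\sup_J|v_z|$, so
$v_z=0$ on $J$.

By continuation, such a geodesic lies entirely in $D$. The geodesic of
the lemma therefore meets $D$ only with $v_z^\pm\ne0$, at a discrete set
of times. These times cut it into arcs lying in $\{z>0\}$ or in
$\{z<0\}$. We claim that $r-c$ has the same sign at both ends of each
arc.

A lower arc lies either in $\ol B$ or in $g\ol M$. It cannot end on
$S$, where the boundary is tangent to $D$. So its ends have $r>c$ in
the first case and $r<c$ in the second. On an upper arc consider the
classical integral
\[
 I=|v_z\,y-z\,v_y|^2-c^2v_z^2 ,
\]
which is constant in free motion. On the spheroid, with normal vector
$e=(y/a^2,z/b^2)$, we compute
\[
 e\cdot\nabla_vI
 =\frac{2c^2z}{b^2}\Bigl[\Bigl(\frac{r^2}{a^2}-1\Bigr)v_z
        -\frac{z\,y\cdot v_y}{a^2}\Bigr]
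 =-\frac{2c^2z^2}{b^2}\;v\cdot e .
\]
Since $I$ is quadratic in $v$, the product rule for functions of bounded
variation gives $dI=\nabla_vI(y,z,\bar v)\cdot dv$. This vanishes by
(\ref{E:ray}), because $\bar v\cdot e=0$ at times of contact. At the
ends of the arc $I=(r^2-c^2)v_z^2$, and the claim follows.

One of the arcs is a lower arc in $\ol B$. Hence $r>c$ at every meeting
with $D$, and no arc lies in $g\ol M$. \eop

Call the geodesics of Lemma~\ref{L:separate} \emph{outer}. Near each
point of an outer geodesic all the $\Omega_g$ coincide with $E\cup B$,
so the outer geodesics are the same for all $g$. Any other geodesic of
$\Omega_1=E\cup B\cup M$ lies in $\ol E\cup\ol M$. Because the collar is
symmetric, $\Omega_1$ coincides near this set with
$E\cup g^{-1}B\cup M=g^{-1}\Omega_g$. So $g$ maps the remaining
geodesics of $\Omega_1$ bijectively onto those of $\Omega_g$. This
proves (i). In fact each closed geodesic either stays put or moves
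rigidly with the stem.

Assertion (ii) is the content of the next lemma.

\begin{lemma}\label{L:wave}
In a mushroom family with a symmetric collar, any two wave traces differ
by a smooth function.
\end{lemma}

\lpf The group $G$ is generated by reflections, and $M$ may be replaced
by $gM$. So it is enough to compare $\Omega_1$ with $\Omega_\sigma$ for
a reflection $\sigma$. Put
\[
 \Omega^{ij}=E\cup\sigma^iB\cup\sigma^jM,\qquad i,j\in\{0,1\}.
\]
Then $\Omega^{00},\Omega^{11}$ are congruent to $\Omega_1$, and
$\Omega^{01},\Omega^{10}$ to $\Omega_\sigma$. Changing $j$ affects the
domain only in $K_M=\ol M\cup\sigma\ol M$. Changing $i$ affects it only
in the closure $K_B$ of the symmetric difference of $B$ and $\sigma B$,
and $K_B\subset\{z\le-\eta\}$. Choose an open set $N\supset K_B$ with
$\ol N\subset\{z<0\}\setminus K_M$. By Lemma~\ref{L:separate}, no
geodesic of any $\Omega^{ij}$ meets both $N$ and $K_M$.

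Let $\Box=\partial_t^2+\Delta$. We use the theorem of Melrose and
Sj\"ostrand \cite{MS}, \cite[Theorem~24.5.3]{Hor} in the following form.
Suppose that $u$ has locally finite energy, solves $\Box u=0$ with the
Dirichlet condition over a relatively open set $V\subset\ol\Omega$, and
vanishes for $t<0$. If $u$ is not smooth up to the boundary near
$(t_0,x_0)\in\R\times V$, then some geodesic through $x_0$ leaves $V$.

For a source $F$ supported in $t\ge0$, let $R^{ij}F$ be the solution of
the Dirichlet problem $\Box u=F$ in $\Omega^{ij}$ that vanishes for
$t<0$. Sources are restricted to the domain and solutions are extended
by zero. Our sources have the form $\delta(t)f+F'$ with $f\in L^2(\R^n)$
and $F'\in L^\infty_{\rm loc}(\R;L^2)$, so that $R^{ij}F\in C(\R;H^1)$.
Write $u\approx u'$ if $u-u'\in C^\infty(\R;L^2(\R^n))$. The operators
$R^{ij}$ preserve this relation, since they commute with $\partial_t$.
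We need two facts.

(a) \emph{For every $F$, the difference $R^{01}F-R^{00}F$ is smooth up
to the boundary over $N$.} Indeed, it solves the homogeneous problem
away from $K_M$.

(b) \emph{If $F$ is supported over a compact subset of $N$, then
$R^{11}F\approx R^{10}F$.} Here $u=R^{10}F$ is smooth up to the boundary
near $\R\times K_M$. Given $T$, choose $\psi\in C_0^\infty(\R^n)$ equal
to $1$ near $K_M$ and to $0$ on $N$, such that $u$ is smooth over
$\supp\psi$ for $t\le T$. Applying $\Box$ to $(1-\psi)u$ in
$\Omega^{11}$ gives
\[
 R^{11}F-u=R^{11}[\Box,\psi]u-\psi u ,
\]
and the right side is a smooth $L^2$-valued function of $t<T$.

Now let $F=\delta(t)f$, and take $\varphi\in C_0^\infty(N)$ equal to $1$
near $K_B$. Applying $\Box$ to $(1-\varphi)R^{0j}F$ in $\Omega^{1j}$
gives
\[
 R^{1j}F-R^{0j}F=R^{1j}F_j-\varphi R^{0j}F,\qquad
 F_j=\varphi F+[\Box,\varphi]R^{0j}F .
\]
By (a), $\varphi R^{01}F\approx\varphi R^{00}F$ and $F_1\approx F_0$.
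With (b) we get $R^{11}F_1\approx R^{11}F_0\approx R^{10}F_0$. Hence
$\sum(-1)^{i+j}R^{ij}F\approx0$. Differentiate in $t$ and extend evenly
from $t\ge0$. It follows that, with
\[
 W(t)=\sum_{i,j}(-1)^{i+j}\cos\bigl(t\sqrt{\Delta_{\Omega^{ij}}}\bigr),
\]
the function $W(t)f$ belongs to $C^\infty(\R;L^2)$ for every
$f\in L^2(\R^n)$.

It remains to take traces. For $\chi\in C_0^\infty(\R)$ let
$W_\tau=\int\chi(t)e^{-i\tau t}W(t)\,dt$. By the uniform boundedness
principle, $\|W_\tau\|=O(|\tau|^{-\infty})$. On the other hand, $W_\tau$
is a signed sum of four operators
$\frac12\bigl(\hat\chi(\tau-\sqrt\Delta)+\hat\chi(\tau+\sqrt\Delta)\bigr)$.
By Weyl's law, the part of each with $\sqrt\Delta\le2|\tau|$ has rank
$O(|\tau|^n)$, and the rest has trace norm $O(|\tau|^{-\infty})$. The
signed sum of the finite-rank parts thus has rank $O(|\tau|^n)$ and norm
$O(|\tau|^{-\infty})$. Therefore $\Tr W_\tau=O(|\tau|^{-\infty})$ for
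every $\chi$, and the distribution $\Tr W(t)$ is smooth. It is twice the
difference of the two wave traces. \eop

To prove (iii) we need a quantity that the spectrum does detect. A
\emph{core} of a mushroom family is a $G$-invariant open set $P$, equal
to the interior of its closure, with $E\subset P\subset\Omega_1$. Put
$X=B\setminus P$ and $Y=M\setminus P$. The set $P\cap M$ is invariant,
because $gM$ misses $B$. So $\Omega_g$ is the disjoint union of $P$, $X$
and $gY$. Let
\[
 D_B=\ol B\cup\{z=0,\ c\le r\le a\},\qquad D_M=\ol M\cup D_0 .
\]
For $\omega\in S$, let $d_B(\omega)$ be the least length of a path in
$D_B$ from $\omega$ to $\ol X$, and let $d_M(\omega)$ be the least
length of a path in $D_M$ from $\omega$ to $\ol Y$. If there is no path,
the value is $\infty$. Define
\begin{equation}\label{E:L}
 L(g)=\min_{\omega\in S}\bigl(d_B(\omega)+d_M(g^{-1}\omega)\bigr).
\end{equation}

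\begin{lemma}\label{L:heat}
For any mushroom family and any core,
\[
 \Tr e^{-s\Delta_{\Omega_g}}=A(s)+Z_g(s),\qquad
 \lim_{s\downarrow0}s\log Z_g(s)=-L(g)^2 ,
\]
where $Z_g\ge0$ and $A$ does not depend on $g$. In particular,
isospectral members of the family have the same $L(g)$.
\end{lemma}

\lpf First, $L(g)$ is the distance from $\ol X$ to $g\ol Y$ within
$\ol\Omega_g$. It is clearly at least that distance. Conversely, the map
$(y,z)\mapsto(y,\min(z,0))$ does not increase lengths, and it sends
$\ol\Omega_g$ into $D_B\cup gD_M$. These two closed sets meet exactly in
$S$. So the image of a path from $\ol X$ to $g\ol Y$ stays in $D_B$ until
it first meets $S$, and it stays in $gD_M$ after it last meets $S$. The
portion in between can be replaced by a chord of $D_0\subset gD_M$.
Hence the path has length at least $L(g)$.

Let $w$ be the standard Brownian bridge in $\R^n$ on $[0,1]$. Define a
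measure on continuous loops by
\[
 \mathbb M_s(\mathcal A)=(4\pi s)^{-n/2}\int_{\R^n}
 \mathrm{Prob}\bigl(x+\sqrt{2s}\,w\in\mathcal A\bigr)\,dx .
\]
It is invariant under isometries. By the Feynman--Kac formula
\cite{Sim}, the Dirichlet heat trace of a domain is the
$\mathbb M_s$-measure of the set of loops contained in it. The sets of
loops contained in $P\cup X$, in $P\cup gY=g(P\cup Y)$, and in $P$ have
measures independent of $g$. Inclusion--exclusion now gives the stated
decomposition, with $Z_g(s)$ the measure of the loops in $\Omega_g$ that
visit both $X$ and $gY$. If $X$ or $Y$ is empty, then $Z_g=0$ and
$L(g)=\infty$, so assume that neither is.

We apply Schilder's theorem \cite[Theorem~5.2.3]{DZ}, transferred to the
bridge by the contraction principle. For sets $\mathcal A$ of loops
confined to a bounded region, it says that
$-\inf_{\gamma\in\mathcal A}\frac14\int_0^1|\dot\gamma|^2$ is an upper
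bound for $\limsup_{s\downarrow0}s\log\mathbb M_s(\mathcal A)$ if
$\mathcal A$ is closed in the uniform topology, and a lower bound for
the $\liminf$ if $\mathcal A$ is open.

The loops in $\ol\Omega_g$ that meet $\ol X$ and $g\ol Y$ form a closed
set. Each has length at least $2L(g)$, so
$\frac14\int|\dot\gamma|^2\ge L(g)^2$. This gives the upper bound. The
loops in $\Omega_g$ that meet the interiors of $X$ and $gY$ form an open
set. These interiors are dense in $X$ and $gY$, because $P$ is the
interior of its closure. As $\partial\Omega_g$ is smooth, they can be
joined inside $\Omega_g$ by a path of length arbitrarily close to
$L(g)$. Running along such a path and back at constant speed gives the
lower bound. \eop

We apply this to the $i$th head of $\Omega(\bg)$, taking for $P$ the set
(\ref{E:head}) with $\beta=\mu=0$. Then $d_M(\omega)$ is the Euclidean
distance from $\omega$ to $\supp\mu_i\times\{0\}$. Likewise
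$d_B(\omega)$ is the distance within $D_B\cap\ol P$ from $\omega$ to the
union of $\supp\beta_i\times\{-1\}$ and the mouth of the tube. So the
function (\ref{E:L}), which we now call $L_i(g_i)$, does not depend on
the other heads.

For $r\in[r_1,r_3]$, let $\rho(r)$ be the distance from $(c,0)$ to
$(r,-1)$ within the meridian section
$\{c\le r\le a,\ -h(r)\le z\le0\}$. This function is strictly
increasing. Indeed, for $r_1\le r'<r$, a path to $(r,-1)$ crosses the
vertical segment above $(r',-1)$, and it becomes shorter if it drops
straight down from there. Moreover, projection onto the meridian section
strictly shortens every path in $D_B\cap\ol P$ along which $y/|y|$ is
not constant. Hence the distance from $\omega\in S$ to a floor point
$(y,-1)$ is at least $\rho(|y|)$, with equality exactly when
$\omega=cy/|y|$.

Fix an index $i$, a number $\delta>0$, and two closed spherical caps
$\Gamma,\Gamma'\subset S$ of positive radius (single points if $n=2$).
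Consider the compact set
\[
 \mathcal K=\{(\bg,\bg'):\ g_i\Gamma'\cap\Gamma\ne\emptyset,\quad
 \operatorname{dist}(g_i'\Gamma',\Gamma)\ge\delta\}.
\]
If $\bg\ne\bg'$, then $g_i\omega\ne g_i'\omega$ for some $i$ and some
$\omega\in S$. So countably many sets $\mathcal K$ cover all pairs with
$\bg\ne\bg'$. Let $\mathcal U_{\mathcal K}$ be the set of
$\ff\in\mathcal F$ for which no pair in $\mathcal K$ is isospectral. By
Baire's theorem, (iii) follows once $\mathcal U_{\mathcal K}$ is shown
to be open and dense. It is open because each eigenvalue is continuous
in $(\ff,\bg)$ and $\mathcal K$ is compact.

For density, start from any $\ff$. Each $\beta_j$ vanishes to infinite
order at $r=r_1$, and each $\mu_j$ at $r=r_0$. Multiplying by cutoff
functions, we can therefore arrange that
\[
 \beta_j=0\ \text{ for } r\le r_1+3\epsilon,\qquad
 \mu_j=0\ \text{ for } r\ge r_0-3\epsilon\qquad(1\le j\le k),
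\]
with a change in $\ff$ that tends to $0$ in $C^\infty$ as
$\epsilon\to0$. Now add to $\beta_i$ and $\mu_i$ arbitrarily small
nonnegative smooth functions whose supports are, respectively,
\[
 \{r_1+\epsilon\le r\le r_1+2\epsilon,\ cy/r\in\Gamma\},\qquad
 \{r_0-2\epsilon\le r\le r_0-\epsilon,\ cy/r\in\Gamma'\}.
\]
In the $i$th head we then have $d_B\ge\rho(r_1+\epsilon)$, with equality
exactly on $\Gamma$, and $d_M\ge c-r_0+\epsilon$, with equality exactly
on $\Gamma'$. Put $\ell=\rho(r_1+\epsilon)+c-r_0+\epsilon$. For every
$(\bg,\bg')\in\mathcal K$,
\[
 L_i(g_i)=\ell,\qquad L_i(g_i')>\ell,\qquad
 L_j(g_j),\ L_j(g_j')>\ell\quad(j\ne i).
\]
Pass from $\bg$ to $\bg'$ one head at a time, using Lemma~\ref{L:heat}
at each step. The heat trace of $\Omega(\bg)$ minus that of
$\Omega(\bg')$ becomes a signed sum of $2k$ terms. One of them is
$\exp(-(\ell^2+o(1))/s)$, and all the others are exponentially smaller.
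The difference is thus nonzero for small $s$, so the modified $\ff$ lies
in $\mathcal U_{\mathcal K}$. Theorem~\ref{T:main} is proved. \eop

The proof shows that the admissible $\ff$ form a residual set. By
carrying the variational argument of \cite{FK} beyond the ground state,
one can also separate the eigenvalues individually.

\begin{theorem}\label{T:generic}
For a residual set of $\ff\in\mathcal F$, properties (i)--(iii) hold
together with the following. If $n=2$, the spectra of the $2^k$ domains
$\Omega(\bg)$ are pairwise disjoint. If $n\ge3$, the spectra of
$\Omega(\bg)$ and $\Omega(\bg')$ are disjoint for a residual set of
pairs $(\bg,\bg')$, and the family contains continuum many domains with
pairwise disjoint spectra.
\end{theorem}

\pf Let $\Omega\ne\Omega'$ be any two domains that coincide near a
common boundary point. Take Cartesian coordinates $(\xi,\zeta)$ and a
small open cylinder $V$ about that point in which both domains are given
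by $\zeta>q(\xi)$, the graph staying away from the top and bottom of
$V$. Fix a closed ball $V_0$ inside the base of $V$. For small smooth
$f$ supported in $V_0$, let $\Omega[f]$ and $\Omega'[f]$ be obtained by
replacing $q$ with $q-f$.

\begin{lemma}\label{L:disjoint}
For all indices $p,p'$, the inequality
$\lambda_p(\Omega[f])\ne\lambda_{p'}(\Omega'[f])$ holds for a
$C^\infty$-open and dense set of small $f$.
\end{lemma}

\lpf Openness follows from continuity. Suppose that the two eigenvalues
have a common value $\lambda(f)$ for all $f$ in a nonempty open set
$\mathcal O$. Multiplicities are upper semicontinuous, so after
shrinking $\mathcal O$ we may assume that both are constant on it.

Hadamard's formula for a possibly multiple eigenvalue \cite{Hen} states
that the derivatives of its branches in a direction $\dot f$ are the
eigenvalues of the quadratic form $-\int\dot f\,(\partial_\nu u)^2d\xi$
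on the eigenspace. Here the branches do not split, so this form is
scalar. Consequently, for any real normalized eigenfunctions $u$ of
$\Omega[f]$ and $u'$ of $\Omega'[f]$ with eigenvalue $\lambda(f)$,
\[
 d\lambda(\dot f)=-\int\dot f\,(\partial_\nu u)^2\,d\xi
 =-\int\dot f\,(\partial_\nu u')^2\,d\xi\qquad\text{for all }\dot f .
\]
By Holmgren's theorem, $\partial_\nu u$ does not vanish identically over
$V_0$. This has two consequences. First, $\lambda(\mathcal O)$ contains
an interval. Second, after a change of sign, $u$ and $u'$ have the same
Cauchy data on an open piece of the boundary. By Holmgren's theorem and
analyticity, $u=u'$ on the component $U$ of $\Omega[f]\cap\Omega'[f]$
that contains $V\cap\Omega[f]$.

The open sets $\Omega[f]\setminus\ol U$ and $\Omega'[f]\setminus\ol U$
lie outside $V$ and do not depend on $f$. They are not both empty, since
$\Omega\ne\Omega'$. Say $Q=\Omega[f]\setminus\ol U\ne\emptyset$. Each
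point of $\partial U$ is on the boundary of one of the two domains, so
$u=u'=0$ there. Hence $u=0$ on $\partial Q$, and $u|_Q\in H^1_0(Q)$.
Also $u|_Q\not\equiv0$, by analyticity. Thus $\lambda(f)$ is a Dirichlet
eigenvalue of the fixed bounded open set $Q$ for every $f\in\mathcal O$.
This is impossible, since the spectrum of $Q$ is discrete. \eop

Now fix $\bg\ne\bg'$ and $p,p'$. The $\ff$ for which
$\Omega(\bg)\ne\Omega(\bg')$ and $\beta_1\not\equiv0$ are dense in
$\mathcal F$. For such an $\ff$, apply Lemma~\ref{L:disjoint} at a point
of the floor of the first head where $0<\beta_1<1$. Small perturbations
there stay in $\mathcal F$. So
$\lambda_p(\Omega(\bg))\ne\lambda_{p'}(\Omega(\bg'))$ on an open dense
subset of $\mathcal F$. Intersect these subsets over all $p,p'$ and over
a countable dense set of pairs $\bg\ne\bg'$, and then with the sets
$\mathcal U_{\mathcal K}$. The result is residual.

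For $n=2$ all pairs have been included. For $n\ge3$ and $\ff$ in this
residual set, each of the closed sets
$\{(\bg,\bg'):\lambda_p(\Omega(\bg))=\lambda_{p'}(\Omega(\bg'))\}$ is
nowhere dense. The last assertion then follows from the
Kuratowski--Mycielski theorem \cite[Theorem~19.1]{Kec}: a residual
relation on a nonempty perfect Polish space holds for all pairs of
distinct points of some Cantor set. \eop

We return, finally, to arbitrary Penrose--Lifshits pairs. Let $n=2$,
$G=\{1,\sigma\}$ and $S=\{\omega_-,\omega_+\}$. No condition on the
collar is imposed. The set $P=\Omega_1\cap\sigma\Omega_1$ is a core, with
$X=B\setminus\sigma B$ and $Y=M\setminus\sigma M$. Thus
$d_B(\omega_\pm)$ and $d_M(\omega_\pm)$ measure how far one must walk
from each focus to reach a part of $B$, or of $M$, that is missing from
its mirror image.

\begin{theorem}\label{T:pairs}
Let $\Omega_1,\Omega_\sigma$ be a planar mushroom pair with
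$B\ne\sigma B$.
\begin{enumerate}
\item[(a)] If $d_B(\omega_-)\ne d_B(\omega_+)$ and
$d_M(\omega_-)\ne d_M(\omega_+)$, the pair is not isospectral.
\item[(b)] Choose any point of $\partial M$ below the major axis. For a
residual set of small smooth perturbations of $M$ near that point, the
two domains have no eigenvalue in common.
\end{enumerate}
\end{theorem}

\pf In (a), consider the four sums $d_B(\omega)+d_M(\omega')$ with
$\omega,\omega'\in S$. Exactly one of them is smallest. By (\ref{E:L}),
$L(1)$ is the minimum of the two sums with $\omega=\omega'$, and
$L(\sigma)$ is the minimum of the other two. So $L(1)\ne L(\sigma)$, and
Lemma~\ref{L:heat} applies.

For (b), apply Lemma~\ref{L:disjoint} and Baire's theorem to the
distinct domains $\Omega_1=E\cup B\cup M$ and
$\sigma\Omega_\sigma=E\cup\sigma B\cup M$, which coincide near the
chosen point. \eop

\section{Comments and acknowledgments}
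\begin{itemize}
\item The test in Theorem~\ref{T:pairs}(a) can often be made by
inspection. Suppose that $B$ consists of two separate bumps, one of
which properly contains the mirror image of the other, and that
$M\ne\emptyset$ lies on one side of the minor axis. Then exactly one of
$d_B(\omega_\pm)$ is finite, and exactly one of $d_M(\omega_\pm)$ is
less than $c$. So \emph{every} such pair is nonisospectral, whatever the
sizes and shapes of the bumps.

\item For $n\ge3$, disjointness in Theorem~\ref{T:generic} cannot hold
for all pairs $\bg\ne\bg'$. The group contains circles, and on a circle
the continuous function $\lambda_1$ takes some value twice. For the same
reason, Theorem~\ref{T:main}(iii) cannot be obtained from the lowest
eigenvalue alone.

\item Several questions are not settled here. Our planar families are
finite, and we do not know whether a smooth planar domain can be
deformed nontrivially with its length spectrum fixed. We have not
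excluded isospectral mushroom pairs when one of the inequalities in
Theorem~\ref{T:pairs}(a) fails. The construction also says nothing about
convex domains, in which any two points are joined by a straight
segment.

\item The planar mushroom and the matching of its geodesics are due to
Penrose and Lifshits. The use of propagation of singularities for its
wave trace comes from \cite{Me}. Noakes and Stoyanov \cite{NS} (see also
\cite{Cas}) revolved the half-ellipse to obtain scattering obstacles
with large trapped sets in higher dimensions, and
Lemma~\ref{L:separate} is a statement of the same kind. What is added
here is that the revolved cap can serve as a joint about which the stem
turns.

\item The combination of Hadamard's formula with Holmgren's theorem in
Lemma~\ref{L:disjoint} is that of \cite{FK}. The argument with the fixed
set $Q$ replaces their use of the positivity of the ground state.
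Reading distances from short-time diffusion, as in Lemma~\ref{L:heat},
goes back to Varadhan \cite{Var}. Exponentially small terms of the heat
trace are related to periodic billiard orbits in \cite{SS}. In
Theorem~\ref{T:main}, by contrast, the decisive path runs from $X$ to
$gY$, and by Lemma~\ref{L:separate} no billiard trajectory does so.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo and M.~Mazzucchelli, Length spectrum
rigidity and flexibility of spheres of revolution with one equator,
arXiv:2601.16804.

\bibitem{Cas} P.~Castle, Unilluminable rooms, billiards with hidden
sets, and Bunimovich mushrooms, arXiv:1703.02268.

\bibitem{DH} K.~Datchev and H.~Hezari, Inverse problems in spectral
geometry, arXiv:1108.5755.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques
and Applications}, 2nd ed., Springer, 1998.

\bibitem{DKW} J.~De Simoi, V.~Kaloshin and Q.~Wei, Dynamical spectral
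rigidity among $\mathbb Z_2$-symmetric strictly convex domains close to
a circle, \emph{Ann. of Math.} {\bf 186} (2017), 277--314.

\bibitem{FKS} C.~Fierobe, V.~Kaloshin and A.~Sorrentino, A billiard
table close to an ellipse is deformationally spectrally rigid among
dihedrally symmetric domains, arXiv:2511.20062.

\bibitem{FK} S.~A. Fulling and P.~Kuchment, Coincidence of length
spectra does not imply isospectrality, \emph{Inverse Problems} {\bf 21}
(2005), 1391--1395; arXiv:math/0505200.

\bibitem{GH} V.~Guillemin and H.~Hezari, A Fulling--Kuchment theorem for
the 1D harmonic oscillator, arXiv:1109.0967.

\bibitem{Hen} D.~Henry, \emph{Perturbation of the Boundary in
Boundary-Value Problems of Partial Differential Equations}, Cambridge
Univ. Press, 2005.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory},
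Springer, 1995.

\bibitem{Me} R.~B. Melrose, The inverse spectral problem for planar
domains, lecture notes, Australian National University, 1996.

\bibitem{MS} R.~B. Melrose and J.~Sj\"ostrand, Singularities of boundary
value problems I, II, \emph{Comm. Pure Appl. Math.} {\bf 31} (1978),
593--617; {\bf 35} (1982), 129--168.

\bibitem{NS} L.~Noakes and L.~Stoyanov, Obstacles with non-trivial
trapping sets in higher dimensions, \emph{Arch. Math.} {\bf 107} (2016),
73--80.

\bibitem{Rau} J.~Rauch, Illumination of bounded domains, \emph{Amer.
Math. Monthly} {\bf 85} (1978), 359--361.

\bibitem{SS} Z.~Schuss and A.~Spivak, On recovering the shape of a
domain from the trace of the heat kernel, arXiv:math-ph/0501008.

\bibitem{Sim} B.~Simon, \emph{Functional Integration and Quantum
Physics}, Academic Press, 1979.

\bibitem{Var} S.~R.~S. Varadhan, Diffusion processes in a small time
interval, \emph{Comm. Pure Appl. Math.} {\bf 20} (1967), 659--685.

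\bibitem{West} M.~West, A pair of non-isometric potentials with the same
semiclassical invariants, arXiv:2303.01025.

\bibitem{Zeld} S.~Zelditch, The inverse spectral problem,
arXiv:math/0402356.

\end{thebibliography}
\end{document}
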